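\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A Quantum Mishchenko--Fomenko Theorem\\ and Integrable Laplacians on Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

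\begin{abstract}
Let $H$ be a positive elliptic operator on a closed $n$-dimensional manifold. We prove that if the principal symbols of the operators commuting with $H$ make its Hamiltonian flow integrable in the noncommutative sense, then $H$ belongs to a family of $n$ exactly commuting classical pseudodifferential operators with independent principal symbols. No commutation relations between the given operators are assumed. This is the quantum form of the Mishchenko--Fomenko conjecture in the smooth class. We also show that the Liouville foliation of the commuting family can be prescribed. As an application, the Laplacian of every compact normal homogeneous space $G/K$ is quantum completely integrable, with no condition on $K$. The same holds for the metrics of Lompert and Panasyuk related to factorizations $G=G_1G_2$ and for the Casimir operator on every biquotient.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 37J35; 53D25; 58J40; 81R12

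\section{Introduction}

The oldest integrable geodesic flows, those of surfaces of revolution, of ellipsoids and of the Euler top, remain integrable after quantization: the Laplacian is one of $n$ commuting operators, $n$ being the dimension. In spectral geometry a Laplacian is called \emph{quantum completely integrable} if its square root belongs to a family of $n$ commuting pseudodifferential operators whose principal symbols are independent on an open dense set, see \cite{cdv,tz} and the survey \cite{zel}. The standard examples come from separation of variables or from commutative subalgebras of enveloping algebras, such as the quantized argument shift subalgebras \cite{ryb}. Each of these constructions starts from a special algebraic structure.

On the classical side much more is known. Let $G$ be a compact connected Lie group and $K\subset G$ a closed subgroup. After the work of Thimm \cite{thimm} and others on particular spaces, Bolsinov and Jovanovi\'c \cite{bj1,bj2} proved that the geodesic flow of a normal metric on any $G/K$ is integrable in the noncommutative sense of Mishchenko and Fomenko \cite{mf}. The same is true for biquotients \cite{bj2,jov}. The Mishchenko--Fomenko conjecture predicts that such a system is also Liouville integrable, by integrals of the same functional class. For smooth integrals this is proved in \cite[Theorem~1.2]{bj2}. For integrals polynomial in momenta it has been verified on many families of homogeneous spaces, see the review \cite{bj3}. Lompert and Panasyuk \cite{lp} added two series, together with new integrable metrics on them, by means of invariant Nijenhuis tensors.

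The noncommuting integrals of these flows are easy to quantize, since they are symbols of elements of an enveloping algebra which commute with the Laplacian. The commuting ones are not. If two symbols are in involution, the commutator of the operators only drops in order, and the lower order terms carry cohomological obstructions \cite{gvs}. Moreover, any correction of the operators has to preserve their exact commutation with the Laplacian.

In this paper we solve this problem for an arbitrary positive elliptic operator $H$ on a closed manifold. The main result, Theorem~\ref{main}, states that $H$ is quantum completely integrable if and only if the symbols of the operators commuting with $H$ form a complete family in the sense of noncommutative integrability. It rests on Theorem~\ref{quant}, which says that any complete involutive family of such symbols becomes a family of symbols of commuting operators after multiplication by one common factor, positive on an open dense set. As a consequence, the Laplacian of \emph{every} compact normal homogeneous space is quantum completely integrable, and the Liouville foliations of \cite{lp} are quantized over all their regular values (Theorem~\ref{appl}). We have not found these statements in the literature.

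Our operators are pseudodifferential and their symbols are smooth. We do not prove the polynomial Mishchenko--Fomenko conjecture for homogeneous spaces, which to our knowledge remains open.

The paper is organized as follows. In Section~\ref{s.alg} we attach to a family of quantum integrals an algebra of operators which is closed under functional calculus, asymptotic summation and conjugation by its own unitary groups.

In Section~\ref{s.inv} we find a complete involutive family among the symbols of this algebra. The gluing argument is the one of Brailov and of Bolsinov and Jovanovi\'c \cite{bj2}. The additional point is that the rank of our algebra may vary and its level sets may be disconnected, while the glued functions must remain symbols of quantum integrals.

Section~\ref{s.torus} shows that the obstruction to commutativity vanishes on a Liouville torus at every order. The obstruction is a $2$-form along the fibres, as in the work of Garay and van Straten \cite{gvs}. We compute it by averaging in microlocal action-angle variables, a method which goes back to Weinstein \cite{wei} and Colin de Verdi\`ere \cite{cdv}.

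The main theorems are proved in Section~\ref{s.main}, where the homological equation is solved inside the algebra of quantum integrals. Section~\ref{s.appl} contains the applications and Section~\ref{s.concl} some remarks on the scope of the results. In Appendix~\ref{app} we pass from commutation modulo smoothing operators to exact commutation, using a dimension-dependent estimate for almost commuting matrices in the spirit of Pearcy and Shields \cite{ps}.

We use the following notation. $M$ is a closed connected manifold of dimension $n\ge2$ with a positive smooth density. $\Psi^m$ is the space of classical pseudodifferential operators of order at most $m\in\mathbb{Z}$, and $\sigma_m$ is the principal symbol. We write $X_f=\{f,\cdot\}$, with the sign for which the symbol of $\ii[A,B]$ is the Poisson bracket of the symbols. Self-adjoint means formally self-adjoint. We fix a self-adjoint positive invertible elliptic operator $H\in\Psi^1$, with symbol $h>0$ and eigenspaces $E_\lambda$. For a Laplacian $\Delta\ge0$ we take $H=(1+\Delta)^{1/2}$, see \cite{see}. Put
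\[
\Sigma=\{h=1\}\subset T^*M .
\]
Functions on $\Sigma$ are identified with homogeneous functions of degree $0$, and subsets of $\Sigma$ with cones. Thus $\WF(A)\subset\Sigma$ is the essential support of $A$. We say that $A=B$ \emph{on} an open set $V\subset\Sigma$ if $\WF(A-B)\cap V=\varnothing$.

\section{Algebras of quantum integrals}\label{s.alg}

\begin{Definition}\label{d.complete}
A \emph{quantum integral} is a self-adjoint classical pseudodifferential operator commuting with $H$. A family $\cI$ of quantum integrals is \emph{complete} if, for a dense set of points $x\in\Sigma$, the common kernel in $T_x\Sigma$ of the differentials of their principal symbols is isotropic.
\end{Definition}

This is the condition of noncommutative integrability, cf.\ \cite[Remark~1.1]{bj2}, imposed on the symbols alone. We do not require the dimension of the kernel to be constant.

\begin{Definition}
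The operator $H$ is \emph{quantum completely integrable} if there are pairwise commuting quantum integrals $P_1,\dots,P_{n-1}\in\Psi^1$ such that $h,\sigma_1(P_1),\dots,\sigma_1(P_{n-1})$ are independent on an open dense subset of $T^*M\setminus0$.
\end{Definition}

We shall use four standard facts, for which we refer to \cite[Chapters II, VIII, XII]{tay} and \cite{str}.
\begin{enumerate}
\item[(P1)] $\Psi^0$ is a Fr\'echet algebra in the topology which controls all homogeneous terms of the symbol and all remainders. The operators vanishing on a given open set form a closed subspace. Every sequence $A_j\in\Psi^{-j}$ has an asymptotic sum.
\item[(P2)] $H^{-1}\in\Psi^{-1}$, the norms $\|H^su\|$ define the Sobolev spaces, and $\dim E_\lambda=O(\lambda^n)$. Hence an operator preserving each $E_\lambda$ is smoothing if and only if its norm on $E_\lambda$ is $O(\lambda^{-N})$ for all $N$.
\item[(P3)] If $A\in\Psi^0$ is self-adjoint with symbol $a$ and $\beta\in C^\infty(\R)$, then $\beta(A)\in\Psi^0$ and its symbol is $\beta(a)$.
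\item[(P4)] (Egorov's theorem.) If $C\in\Psi^1$ is self-adjoint and $A\in\Psi^0$, then $e^{\ii tC}Ae^{-\ii tC}$ is a continuous curve in $\Psi^0$. Its symbol is $\sigma_0(A)\circ\phi^t$, where $\phi^t$ is the Hamiltonian flow of $\sigma_1(C)$.
\end{enumerate}

From now on $\cI$ is a family of quantum integrals.

\begin{Definition}
Let $\mathfrak{A}_\lambda\subset\operatorname{End}E_\lambda$ be the unital algebra generated by the restrictions of the members of $\cI$. We denote by $\cA^m$ the space of those $A\in\Psi^m$ which preserve every $E_\lambda$ and satisfy $A|_{E_\lambda}\in\mathfrak{A}_\lambda$, and we put $\cA=\bigcup_m\cA^m$. We denote by $\cF\subset C^\infty(\Sigma,\R)$ the space of symbols of self-adjoint elements of $\cA^0$.
\end{Definition}

Clearly $\cA$ is a $*$-algebra containing $\cI$, the operators $H^{\pm1}$ lie in its centre, and $\cA^m=H^m\cA^0$. The space $\cA^0$ is closed in $\Psi^0$. In particular, for any sequence $A_\alpha\in\cA^0$ the series $\sum\varepsilon_\alpha A_\alpha$ converges in $\cA^0$ if the numbers $\varepsilon_\alpha>0$ decrease fast enough.

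\begin{Lemma}\label{l.A}
\begin{enumerate}
\item[$1)$] Every sequence $A_j\in\cA^{-j}$, $j\ge0$, has an asymptotic sum in $\cA^0$.
\item[$2)$] Let $A\in\cA^0$ be self-adjoint with symbol $a$. Then $\beta\mapsto\beta(A)$ is a continuous map $C^\infty(\R)\to\cA^0$, and $\WF(\beta(A))\subset a^{-1}(\supp\beta)$. If $A$ commutes with $B\in\Psi^0$ on an open set $V$, then so does $\beta(A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For an operator $R$ let $\mathsf{E}R$ be the block diagonal operator whose block on $E_\lambda$ is the orthogonal projection to $\mathfrak{A}_\lambda$, in the Hilbert--Schmidt norm, of the corresponding diagonal block of $R$. Take an asymptotic sum $A'\in\Psi^0$ and put $R_N=A'-\sum_{j<N}A_j\in\Psi^{-N}$. Then $A'-\mathsf{E}A'=R_N-\mathsf{E}R_N$. By (P2) the blocks of $\mathsf{E}R_N$ have norm $O(\lambda^{n/2-N})$. Thus $A'-\mathsf{E}A'$ improves Sobolev regularity by $N-n/2$ for every $N$, i.e., it is smoothing. The operator $\mathsf{E}A'$ is the required sum.

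In item 2 we have $\beta(A)\in\cA^0$ by (P3). The map $\beta\mapsto\beta(A)$ is continuous for the operator norm, so it is continuous into $\Psi^0$ by the closed graph theorem. If $a(x)\notin\supp\beta$, choose $\gamma$ equal to $1$ on $\supp\beta$ and to $0$ near $a(x)$. Then $\gamma(A)$ has order $-1$ near $x$, and $\beta(A)=\beta(A)\gamma(A)^N$ has order $-N$ there for every $N$. The last claim holds for polynomials $\beta$, and hence for all $\beta$ by continuity and (P1).
\end{proof}

\begin{Lemma}\label{l.F}
\begin{enumerate}
\item[$1)$] A smooth real function of finitely many elements of $\cF$ belongs to $\cF$.
\item[$2)$] If $g,g'\in\cF$, then $\{h,g\}=0$ and $h\{g,g'\}\in\cF$.
\item[$3)$] Let $g,g'\in\cF$ and let $\phi^t$ be the Hamiltonian flow of $hg$. It preserves $\Sigma$. The functions $g'\circ\phi^t$ and $\int_0^{2\pi}\rho(t)\,g'\circ\phi^t\,{\rm d}t$ belong to $\cF$ for every $t$ and every continuous real function $\rho$.
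\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A_1,\dots,A_k\in\cA^0$ be self-adjoint. Their symbols are bounded, so in item 1 we may assume that the function is periodic, with Fourier series $\sum c_\xi e^{\ii\langle\xi,y\rangle}$. By Lemma~\ref{l.A}(2) each seminorm of $e^{\ii sA_j}$ grows at most polynomially in $s$. Hence $\sum c_\xi e^{\ii\xi_1A_1}\cdots e^{\ii\xi_kA_k}$ converges in $\cA^0$, and its self-adjoint part has the required symbol. Item 2 follows by taking the symbols of $[H,A]$ and $\ii H[A,A']$. For item 3 apply (P4) to a self-adjoint $C\in\cA^1$ with symbol $hg$, and note that $e^{\ii tC}|_{E_\lambda}\in\mathfrak{A}_\lambda$.
\end{proof}

\begin{Definition}
A \emph{function algebra} is a subset $\cF'\subset\cF$ closed under the operations in items 1 and 2 of Lemma~\ref{l.F}. Two points of $\Sigma$ are \emph{$\cF'$-equivalent} if each element of $\cF'$ takes the same value at both. The equivalence classes are called \emph{$\cF'$-classes}, and a union of classes is called \emph{saturated}.
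\end{Definition}

By Lemma~\ref{l.F}(3), the flow of $hg$, $g\in\cF$, sends $\cF$-equivalent points to $\cF$-equivalent points.

\begin{Lemma}\label{l.sep}
Let $\cF'$ be a function algebra, $a\in(\cF')^k$, and let $B\subset\R^k$ be open. Let $U$ be a saturated set which is open and closed in $a^{-1}(B)$. Then for every real $\varphi\in C_c^\infty(B)$ the function $1_U\varphi(a)$ belongs to $\cF'$.
\end{Lemma}

\begin{proof}
The sets $K_1=a^{-1}(\supp\varphi)\cap U$ and $K_0=a^{-1}(\supp\varphi)\setminus U$ are compact, and no point of $K_0$ is equivalent to a point of $K_1$. By compactness of $K_0\times K_1$ there is $g\in(\cF')^N$ with $g(K_0)\cap g(K_1)=\varnothing$. If a smooth function $e$ equals $0$ on $g(K_0)$ and $1$ on $g(K_1)$, then $1_U\varphi(a)=e(g)\varphi(a)$.
\end{proof}

Two elementary facts will be used repeatedly. First, the regular values of a smooth map $a\colon\Sigma\to\R^k$ form an open set of full measure. Over an open ball $B$ of regular values the set $a^{-1}(B)$ has finitely many components $U_i$, and each is a trivial bundle over $B$ with compact connected fibres $U_i(b)$. Second, the boundary of a closed subset of $B$ is nowhere dense. So, given finitely many closed subsets of $B$, a dense set of points of $B$ are centres of balls which each of these subsets either contains or misses.

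\section{Complete families of symbols in involution}\label{s.inv}

Let $a\in\cF^k$ have rank $k$ at $y\in\Sigma$. Put $T_y=\ker {\rm d}a\subset T_y\Sigma$ and $\Lambda_y=(\{a_i,a_j\}(y))$. The skew-orthogonal complement $T_y^\perp$ has the basis $X_h,X_{a_1},\dots,X_{a_k}$. Since $\{h,a_i\}=0$,
\begin{gather}\label{kernel}
T_y\cap T_y^\perp=\Big\{c_0X_h+\sum c_iX_{a_i}\ \Big|\ c_0\in\R,\ c\in\ker\Lambda_y\Big\}.
\end{gather}
As $\dim T_y=2n-1-k$, it follows that
\begin{gather}\label{rank}
T_y\ \text{is isotropic}\quad\Longleftrightarrow\quad\operatorname{rank}\Lambda_y=2(k-n+1).
\end{gather}

\begin{Definition}
A \emph{chart} of a function algebra $\cF'$ consists of a map $a\in(\cF')^k$, a ball $B$ of its regular values, and a union $U$ of components of $a^{-1}(B)$ such that, for each $b\in B$, the manifold $U\cap a^{-1}(b)$ is isotropic and is exactly one $\cF'$-class.
\end{Definition}

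\begin{Lemma}\label{l.chart}
If $\cI$ is complete, then the charts of $\cF$ cover a dense subset of $\Sigma$.
\end{Lemma}

\begin{proof}
Let $O\subset\Sigma$ be open and nonempty. Shrinking $O$, we may assume that the differentials of the elements of $\cF$ span a space of constant dimension $k$ on $O$, and that some $a\in\cF^k$ has rank $k$ on $O$. The restrictions to $\Sigma$ of the symbols of $\cI$ belong to $\cF$. Hence $T_y$ is isotropic for a dense set of $y\in O$, and by continuity for all $y\in O$. Choose a ball $B\subset a(O)$ of regular values over which there is a smooth section $s\colon B\to O$ of $a$. Let $Z_b\subset a^{-1}(b)$ be the $\cF$-class of $s(b)$. It is closed, and it contains a neighbourhood $V$ of $s(b)$ in $a^{-1}(b)$.

We claim that $Z_b$ is open in $a^{-1}(b)$ and isotropic. The entries of $\Lambda$ belong to $\cF$, so $\Lambda$ is constant on $Z_b$. By \eqref{rank}, $T_y$ is isotropic for all $y\in Z_b$. For $c_0\in\R$ and $c\in\ker\Lambda_{s(b)}$ consider the Hamiltonian
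\[
h\Big(c_0+\sum c_i(a_i-b_i)\Big)
\]
and its time one map $\phi_{c_0,c}$. At a point $y\in Z_b$ its vector field is $c_0X_h+\sum c_iX_{a_i}$. By \eqref{kernel} these vectors fill $T_y$. In particular the field is tangent to $V$, so $\phi_{c_0,c}(s(b))\in Z_b$ for small $(c_0,c)$. Since $\phi_{c_0,c}$ respects $\cF$-equivalence, it then maps $Z_b$ into itself. By the inverse function theorem the points $\phi_{c_0,c}(y)$ fill a neighbourhood of $y$ in $a^{-1}(b)$. This proves the claim.

Thus $Z_b$ is a union of some of the fibres $U_i(b)$. The sets $E_i=\{b\in B\mid U_i(b)\subset Z_b\}$ are closed in $B$. Replace $B$ by a smaller ball so that each $E_i$ is either $B$ or empty. The union of those $U_i$ for which $E_i=B$ is a chart, and it meets $O$.
\end{proof}

The next lemma adapts the construction of \cite[Theorem~1.2]{bj2}.

\begin{Lemma}\label{l.glue}
Let $\cF'$ be a function algebra and $\Sigma'$ the union of its charts. There are $f_1,\dots,f_{n-1}\in\cF$ which are in involution, constant on the $\cF'$-classes, and independent almost everywhere on $\Sigma'$.
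\end{Lemma}

\begin{proof}
On a chart every element of $\cF'$ is a function of $a$. So the bracket $h\{\cdot,\cdot\}$ induces a Poisson structure on $B$. By \eqref{rank} it has constant rank $2m$, where $k-m=n-1$. Take local Darboux coordinates $c_1,\dots,c_{k-2m}$, $u_1,v_1,\dots,u_m,v_m$. For a point $(c^0,u^0,v^0)$ and $\epsilon>0$, let $z_1,\dots,z_{n-1}$ be the functions
\[
\epsilon^{-2}(c_j-c_j^0)^2,\qquad \epsilon^{-2}\big((u_j-u_j^0)^2+(v_j-v_j^0)^2\big).
\]
They are in involution. We call the set $\{z_i\le1\ \text{for all}\ i\}$ a \emph{cell} if it lies in the coordinate domain. Let $\beta(t)=e^{-1/(1-t)}$ for $t<1$ and $\beta(t)=0$ otherwise. The functions
\begin{gather}\label{bump}
t_i=z_i\,\beta(z_1)\cdots\beta(z_{n-1}),\qquad i=1,\dots,n-1,
\end{gather}
are smooth, supported in the cell and in involution. The Jacobian $\det(\partial t_i/\partial z_j)$ is analytic for $z_j<1$ and nonzero at $z=0$. So the $t_i$ are independent almost everywhere in the cell.

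Cover $\Sigma'$ by countably many charts $U^\alpha$, each obtained from a larger chart by passing to a ball whose closure lies in a Darboux domain. The closure of $U^\alpha$ is saturated and its boundary has measure zero. Hence the sets
\[
V^\alpha=U^\alpha\setminus\bigcup_{\alpha'<\alpha}\overline{U^{\alpha'}}
\]
are open, saturated, disjoint, and cover $\Sigma'$ up to measure zero. Each $V^\alpha$ is the preimage in $U^\alpha$ of an open subset of the corresponding ball. By Vitali's theorem this subset can be filled, up to measure zero, by countably many disjoint cells.

For each of these cells, pull the functions \eqref{bump} back to $U^\alpha$ and extend them by zero. By Lemma~\ref{l.sep} the results belong to $\cF'$, and different cells give disjoint supports. Let $f_i$ be the sum of the $i$-th functions over all cells, with positive coefficients. We take the coefficients so small that the corresponding series of self-adjoint operators converge in $\cA^0$. Then $f_i\in\cF$, and these functions have the required properties.
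\end{proof}

\section{Commutators near a Liouville torus}\label{s.torus}

For an open set $V\subset\Sigma$ let $\cS^m(V)$ be the space of \emph{microlocal operators} of order at most $m$ on $V$, i.e., of sections over $V$ of the sheaf associated with $V'\mapsto\Psi^m/\{A\mid A=0\ \text{on}\ V'\}$. Locally these are formal series of homogeneous symbols. The union $\cS(V)$ of these spaces is a $*$-algebra. In it one can form locally finite sums, and sums of series whose terms have orders tending to $-\infty$.

Let $f_1,\dots,f_{n-1}\in\cF$ be in involution. Put
\[
f=(f_1,\dots,f_{n-1}),\qquad p_0=h,\qquad p_i=hf_i,\qquad X_i=X_{p_i}.
\]
Let $B$ be a sufficiently small ball around a regular value of $f$, and $U$ a component of $f^{-1}(B)$. The fibres of $U\to B$ are Lagrangian tori, and $X_0,\dots,X_{n-1}$ is a commuting frame along them. We recall the microlocal form of the Liouville theorem, see \cite{cdv} and \cite[Section~25.3]{hor}.
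\begin{enumerate}
\item[(P5)] The cone over $U$ carries homogeneous action-angle coordinates $(\theta,I)$, which identify it symplectically with $\T^n\times\Gamma\subset T^*\T^n$ for an open cone $\Gamma\subset\R^n\setminus0$. The actions have the form $I_k=h\,\iota_k(f)$. The algebra $\cS(U)$ is isomorphic to the algebra of microlocal operators on $\T^n\times\Gamma$, by an isomorphism preserving orders and principal symbols.
\end{enumerate}
The isomorphism is conjugation by an elliptic Fourier integral operator. Such an operator exists because the Maslov bundle is flat, and a flat complex line bundle over a torus is trivial as a smooth bundle. Shrinking $B$, we may assume that the $\iota_k$ extend to smooth functions on $\R^{n-1}$.

Below, differential forms and the differential ${\rm d}$ are taken along the tori. Let $\phi_k^t$ be the flow of $X_{I_k}=\partial_k:=\partial/\partial\theta_k$. Put
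\[
M_k=\frac1{2\pi}\int_0^{2\pi}(\phi_k^t)^*\,{\rm d}t,\qquad
L_k=\frac1{2\pi}\int_0^{2\pi}t\,(\phi_k^t)^*\,{\rm d}t,
\]
and, for a form $\eta$,
\begin{gather}\label{homotopy}
\langle\eta\rangle=M_1\cdots M_n\eta,\qquad
\mathsf{K}\eta=\sum_{k=1}^nM_1\cdots M_{k-1}L_k\big(\eta(\partial_k,\dots)\big).
\end{gather}

\begin{Lemma}\label{l.hom}
If $\eta$ is closed, then ${\rm d}\mathsf{K}\eta=\eta-\langle\eta\rangle$. If $\eta$ is exact, then ${\rm d}\mathsf{K}\eta=\eta$.
\end{Lemma}

\begin{proof}
By Cartan's formula the differential of $\eta(\partial_k,\dots)$ is the Lie derivative of $\eta$ along $\partial_k$. Integration by parts shows that $L_k$ sends this derivative to $(1-M_k)\eta$, and the sum over $k$ telescopes. An exact form has zero mean.
\end{proof}

\begin{Lemma}\label{l.anomaly}
Let $F_0,\dots,F_{n-1}\in\cS^1(U)$ have symbols $p_0,\dots,p_{n-1}$. Assume that all commutators $[F_i,F_j]$ have order at most $1-l$, where $l\ge1$. Then the $2$-form $r$ defined by
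\[
r(X_i,X_j)=\sigma_{1-l}(\ii[F_i,F_j])
\]
is exact.
\end{Lemma}

\begin{proof}
We work on $\T^n\times\Gamma$. Averaging the full symbol over $\theta$, write $F_i=\langle F_i\rangle+V_i$. The operators $\langle F_i\rangle$ commute with each other, since their symbols depend only on $I$. Suppose that all $V_i$ have order at most $1-s$, where $1\le s\le l$. This holds for $s=1$. Define a $1$-form $v$ by $v(X_i)=v_i:=\sigma_{1-s}(V_i)$. Then $\langle v\rangle=0$. The commutator $[V_i,V_j]$ has order at most $1-2s<1-s$, so
\begin{gather}\label{dv}
\sigma_{1-s}(\ii[F_i,F_j])=X_iv_j-X_jv_i={\rm d}v(X_i,X_j).
\end{gather}
If $s=l$, this says that $r={\rm d}v$.

If $s<l$, the left-hand side of \eqref{dv} vanishes. By Lemma~\ref{l.hom} we then have $v_i=\{p_i,g\}$, where $g=\mathsf{K}v$ is homogeneous of degree $1-s$. Choose an invertible microlocal operator $E$ of order $0$ as follows. For $s=1$ let $E$ have symbol $e^{\ii g}$. For $s>1$ let $E-1$ have order $1-s$ and symbol $\ii g$. In both cases
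\[
EF_iE^{-1}-F_i=[E,F_i]E^{-1}
\]
has order $1-s$ and symbol $\{g,p_i\}=-v_i$. So for the family $EF_iE^{-1}$ the supposition holds with $s+1$ in place of $s$. Conjugation does not change $r$. After finitely many steps we reach $s=l$.
\end{proof}

\section{A criterion of quantum complete integrability}\label{s.main}

We first quantize a given Liouville foliation.

\begin{Theorem}\label{quant}
Let $f_1,\dots,f_{n-1}\in\cF$ be in involution. Then there exist an open dense set $\cR\subset\R^{n-1}$ of regular values of $f$, a smooth function $\chi\ge0$ on $\R^{n-1}$ with $\{\chi>0\}=\cR$, and pairwise commuting self-adjoint operators $T_0,\dots,T_{n-1}\in\cA^0$ such that
\[
\sigma_0(T_0)=\chi(f),\qquad\sigma_0(T_i)=\chi(f)f_i,\quad i=1,\dots,n-1.
\]
If no $\cF$-class meets two components of a regular level set of $f$, then one can take for $\cR$ the set of all regular values.
\end{Theorem}

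\begin{proof}
\emph{Step 1: the set $\cR$.} Let $B$ be a ball of regular values and $U_i$ the components of $f^{-1}(B)$. The flows of $p_0,\dots,p_{n-1}$ act transitively on each torus $U_i(b)$ and respect $\cF$-equivalence. So if one point of $U_i(b)$ is equivalent to a point of $U_j(b)$, then every point of either torus is equivalent to a point of the other. Let $E_{ij}$ be the closed set of those $b\in B$ for which this happens. Call $B$ \emph{good} if each $E_{ij}$ is either $B$ or empty and (P5) holds for each $U_i$. Let $\cR$ be the union of the good balls. It is open and dense. Under the last hypothesis of the theorem it contains all regular values. Put $\Omega=f^{-1}(\cR)$.

Over a good ball, group together the components $U_i$, $U_j$ with $E_{ij}=B$. We call the resulting unions \emph{blocks}. A block is saturated, and it has the following property:
\begin{enumerate}
\item[$(*)$] an element of $\cF$ which vanishes on one component of a block vanishes on the whole block.
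\end{enumerate}
By Lemma~\ref{l.sep} there is a locally finite partition of unity on $\Omega$ consisting of functions $\rho=1_U\varphi(f)\in\cF$, where $U$ is a block over a good ball $B$ and $\varphi\in C_c^\infty(B)$.

\emph{Step 2: localization of $\cA$.} Let $\cB^m\subset\cS^m(\Omega)$ consist of the microlocal operators which coincide, near each compact subset of $\Omega$, with an element of $\cA$. Similarly, let $\cF_\Omega$ consist of the functions on $\Omega$ which coincide near each compact subset with an element of $\cF$. The union of the $\cB^m$ is a $*$-algebra in which $H$ is central.

Given a compact set $C\subset\cR$ and an open neighbourhood $C'$ of it, there is $Y\in\cA^0$ with $Y=1$ near $f^{-1}(C)$ and $\WF(Y)\subset f^{-1}(C')$. Indeed, take a self-adjoint $A\in\cA^0$ with symbol $\varphi(f)$, where $\varphi\in C_c^\infty(C')$ equals $1$ on $C$. By Lemma~\ref{l.A}(2) we can put $Y=\beta(A)$, where $\beta=0$ near $0$ and $\beta=1$ near $1$. These cutoffs give three properties.
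\begin{enumerate}
\item[(a)] Near each compact set, an element of $\cB^m$ coincides with an element of $\cA^m$. To see this, take a representative on a larger compact set and multiply it by a cutoff. In particular, the symbol of a self-adjoint element of $\cB^m$ lies in $h^m\cF_\Omega$.
\item[(b)] Every $w\in h^m\cF_\Omega$ is the symbol of a self-adjoint element of $\cB^m$. Take a locally finite partition of unity $\varphi_\alpha\in C_c^\infty(\cR)$ and operators $W_\alpha\in\cA^m$ with symbols $\varphi_\alpha(f)w$. Choose cutoffs $Y_\alpha$ equal to $1$ near $f^{-1}(\supp\varphi_\alpha)$, with locally finite essential supports in $\Omega$. The self-adjoint part of $\sum Y_\alpha W_\alpha$ has symbol $w$.
\item[(c)] If $S_j\in\cB^{-j}$, then $\sum_{j\ge0}S_j\in\cB^0$. This follows from (a) and Lemma~\ref{l.A}(1).
\end{enumerate}

\emph{Step 3: commutation on $\Omega$.} Choose self-adjoint $A_i\in\cA^0$ with symbols $f_i$. Put $F_0=H$ and $F_i=HA_i$ for $i\ge1$. The commutators of these operators have order at most $0$. Suppose, inductively, that $F_0=H$ and $F_1,\dots,F_{n-1}\in\cB^1$ are self-adjoint, have symbols $p_i$, and have commutators of order at most $1-l$. Let $r_{ij}$ be the restriction to $\Sigma$ of $\sigma_{1-l}(\ii[F_i,F_j])$. Then $r_{ij}\in\cF_\Omega$ by (a), and $r_{i0}=0$. We claim that the equations
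\begin{gather}\label{homol}
X_iw_j-X_jw_i=r_{ij},\qquad w_0=0,
\end{gather}
have a solution with $w_j\in\cF_\Omega$.

The functions $\rho$ of Step 1 are constant on the tori. So it is enough to solve \eqref{homol} with $\rho r_{ij}\in\cF$ on the right-hand side, by elements of $\cF$ supported in $\supp\rho$. Let $U$ be the block of $\rho$ and $U_1$ one of its components. On $U_1$ the form $\rho r$ is exact by Lemma~\ref{l.anomaly}. Hence $\mathsf{K}(\rho r)$ is a primitive of it by Lemma~\ref{l.hom}. We have $\partial_k=\sum_ic_{ki}X_i$, where $c_{ki}=\partial I_k/\partial p_i$ are smooth functions of $f$, and the frame $X_j$ is invariant under the flows $\phi_k^t$. Therefore the components of this primitive are
\begin{gather}\label{solution}
w_j=\sum_{k=1}^nM_1\cdots M_{k-1}L_k\Big(\sum_ic_{ki}\,\rho\,r_{ij}\Big).
\end{gather}
Now read $\phi_k^t$ as the flow of the globally defined Hamiltonian $h\,\iota_k(f)$. Then \eqref{solution} makes sense on all of $\Sigma$, and $w_j\in\cF$ by Lemma~\ref{l.F}. These flows preserve each torus, so $w_j$ is supported in $\supp\rho$. Also $w_0=0$ because $r_{i0}=0$. Finally, $X_iw_j-X_jw_i-\rho r_{ij}$ belongs to $\cF$ and vanishes on $U_1$. By $(*)$ it vanishes on $U$. This proves the claim.

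By (b) there are self-adjoint $W_j\in\cB^{1-l}$ with symbols $h^{1-l}w_j$, where $W_0=0$. Since $[W_i,W_j]$ has order at most $1-2l\le-l$, equation \eqref{homol} shows that the commutators of the operators $F_j-W_j$ have order at most $-l$. This completes the induction. Summing the corrections by (c), we get self-adjoint operators $F_1,\dots,F_{n-1}\in\cB^1$ which commute in $\cS(\Omega)$ and satisfy $H^{-1}F_i-A_i\in\cB^{-1}$.

\emph{Step 4: global operators.} Cover $\cR$ by the interiors of countably many closed cubes $Q_\alpha\subset\cR$ with sides parallel to the axes. By (a) there are self-adjoint operators $A_{\alpha i}\in A_i+\cA^{-1}$ which coincide with $H^{-1}F_i$ near $f^{-1}(Q_\alpha)$. Let $\beta_{\alpha i}\ge0$ be a smooth function which is positive exactly in the interior of the $i$-th side of $Q_\alpha$. Put
\[
Y_\alpha=\prod_{i=1}^{n-1}\beta_{\alpha i}(A_{\alpha i}),\qquad
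T_{\alpha0}=Y_\alpha Y_\alpha^*,\qquad
T_{\alpha i}=Y_\alpha A_{\alpha i}Y_\alpha^*.
\]
By Lemma~\ref{l.A}(2), $\WF(T_{\alpha i})\subset f^{-1}(Q_\alpha)$. So $[T_{\alpha i},T_{\alpha'j}]$ vanishes outside $f^{-1}(Q_\alpha\cap Q_{\alpha'})$. Near this set all the operators $A_{\alpha k}$, $A_{\alpha'k'}$ commute, so by the same lemma the commutator vanishes there too. Hence it is smoothing.

Choose $\varepsilon_\alpha>0$ so small that the series
\[
T_i=\sum_\alpha\varepsilon_\alpha T_{\alpha i},\qquad
\chi(y)=\sum_\alpha\varepsilon_\alpha\prod_i\beta_{\alpha i}(y_i)^2
\]
converge in $\cA^0$ and in $C^\infty(\R^{n-1})$ respectively. The operators $T_i$ are self-adjoint and have the required symbols. By (P1) their commutators are smoothing. By Lemma~\ref{l.exact} they commute exactly after the addition of suitable self-adjoint smoothing elements of $\cA$.
\end{proof}

We can now prove the main result.

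\begin{Theorem}\label{main}
The operator $H$ is quantum completely integrable if and only if it has a complete family $\cI$ of quantum integrals. Given such a family, the commuting operators $P_1,\dots,P_{n-1}$ can be chosen so that on each eigenspace $E_\lambda$
\begin{enumerate}
\item[$1)$] they are polynomials in the members of $\cI$;
\item[$2)$] they generate a maximal commutative $*$-subalgebra of $\mathfrak{A}_\lambda$.
\end{enumerate}
In particular, taking for $\cI$ the family of all quantum integrals, one can make the joint spectrum of $H,P_1,\dots,P_{n-1}$ simple.
\end{Theorem}

\begin{proof}
A commuting family with independent symbols is complete, since the common kernel of the differentials is Lagrangian on an open dense set.

Conversely, let $\cI$ be complete. By Lemmas~\ref{l.chart} and~\ref{l.glue} there are $f_1,\dots,f_{n-1}\in\cF$ in involution such that $f$ is a submersion on an open dense subset of $\Sigma$. Take $\cR$, $\chi$ and $T_i$ from Theorem~\ref{quant}. For $c\in\R^{n-1}$ the Jacobian of the map $y\mapsto\chi(y)(y-c)$ equals
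\[
\chi(y)^{n-2}\big(\chi(y)+\langle y-c,\nabla\chi(y)\rangle\big).
\]
For fixed $y\in\cR$ this is a nonzero affine function of $c$. By Fubini's theorem we can fix $c$ so that the Jacobian is nonzero on an open set $\cR'$ of full measure in $\cR$. Put
\[
P_i=H(T_i-c_iT_0)\in\cA^1,\qquad i=1,\dots,n-1.
\]
These operators are self-adjoint and commute with each other and with $H$. Their symbols, together with $h$, are independent on $f^{-1}(\cR')$, which is open and dense. Item 1 is the definition of $\cA$.

For item 2 choose, for each $\lambda$, a maximal commutative $*$-subalgebra $\mathfrak{M}_\lambda\subset\mathfrak{A}_\lambda$ containing all $P_i|_{E_\lambda}$. Add to $P_1|_{E_\lambda}$ a self-adjoint element of $\mathfrak{M}_\lambda$ of norm at most $e^{-\lambda}$, so that the sum takes distinct nonzero values on the minimal projections of $\mathfrak{M}_\lambda$. By (P2) this changes $P_1$ by a smoothing operator, and commutativity is preserved. If $\cI$ contains all quantum integrals, then $\mathfrak{A}_\lambda=\operatorname{End}E_\lambda$, so the minimal projections have rank one.
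\end{proof}

\begin{Corollary}
Each of the following conditions implies that $H$ is quantum completely integrable:
\begin{enumerate}
\item[$(a)$] there are $n-1$ quantum integrals whose symbols are in involution and, together with $h$, independent on a dense set;
\item[$(b)$] there are $2n-3$ quantum integrals whose symbols, together with $h$, are independent on a dense set.
\end{enumerate}
In particular, every maximally superintegrable $H$ is quantum completely integrable.
\end{Corollary}

\begin{proof}
In case (a) the kernel from Definition~\ref{d.complete} is Lagrangian. In case (b) it is a plane which contains $X_h$ and lies in $\ker{\rm d}h$, so it is isotropic.
\end{proof}

\section{Applications: homogeneous spaces and biquotients}\label{s.appl}

Let $G$ be a compact connected Lie group and $L\subset G\times G$ a closed subgroup acting freely on $G$ by $(l_1,l_2)\cdot g=l_1gl_2^{-1}$. Let $M=G/L$ have dimension $n\ge2$. We equip $M$ with the image of the Haar measure. Let $\nu\colon T^*G\to\g^*\oplus\g^*$ be the momentum map of the action of $G\times G$. Then $T^*M=Z/L$, where $Z\subset T^*G$ is the zero level of the momentum map of $L$. Every $L$-invariant real polynomial on $\g^*\oplus\g^*$ gives, through $\nu$, an analytic function on $T^*M$ polynomial in momenta. These functions form a Poisson algebra, which we denote by $\cP$.

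Let $Q$ be an $\operatorname{Ad}G$-invariant quadratic form on $\g^*$, not necessarily definite. Assume that the corresponding function $q\in\cP$ is positive definite on the fibres of $T^*M$. The bi-invariant Casimir operator with symbol $Q$ preserves $L$-invariant functions, so it induces an operator $\Delta$ on $M$. This operator is real and self-adjoint, annihilates constants, and has symbol $q$. Therefore $\Delta={\rm d}^*{\rm d}$, where the adjoint refers to the metric with kinetic energy $q$ and to our density. When this density is proportional to the Riemannian one, $\Delta$ is the Laplace--Beltrami operator.

\begin{Theorem}\label{appl}
Let $M$ and $\Delta$ be as above and $H=(1+\Delta)^{1/2}$.
\begin{enumerate}
\item[$1)$] $H$ is quantum completely integrable. The commuting family can be chosen with simple joint spectrum and with symbols independent on an open set of full measure.
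\item[$2)$] Let $g_1,\dots,g_{n-1}\in\cP$ be homogeneous and in involution, and let $q,g_1,\dots,g_{n-1}$ be independent. Put $f_i=g_i|_\Sigma$. Then there is a smooth function $\chi\ge0$, positive exactly at the regular values of $f$, such that $\chi(f),\chi(f)f_1,\dots,\chi(f)f_{n-1}$ are symbols of self-adjoint operators commuting with each other and with $\Delta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\cI$ be the family of all quantum integrals. Take a homogeneous $L$-invariant real polynomial of degree $d$ on $\g^*\oplus\g^*$. Its symmetrization in the enveloping algebra, multiplied by $\ii^{-d}$, acts on $G$ as an $L$-invariant self-adjoint differential operator commuting with the Casimir operator. It descends to a quantum integral on $M$. Hence $\cP|_\Sigma\subset\cF$, and the smooth functions of finitely many elements of $\cP|_\Sigma$ form a function algebra $\cF'$.

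We claim that the $\cF'$-classes are connected isotropic submanifolds. This is the geometric content of the noncommutative integrability proved in \cite{bj2,jov}. Since $q\in\cP$, the classes are level sets of $\cP$. Invariant polynomials separate the orbits of the compact group $L$. So each level set is the image in $Z/L$ of one fibre $\nu^{-1}(y)\subset Z$, i.e., it is the submanifold $\nu^{-1}(y)/L_y$. In the left trivialization of $T^*G$ this fibre has the form $gG_\xi\times\{\xi\}$. It is connected, because coadjoint stabilizers in a compact connected group are connected. It is isotropic, because $\xi$ vanishes on $[\g_\xi,\g_\xi]$. The claim follows.

Let $k$ be the maximal rank of $\cF'$ on $\Sigma$. Choose $a\in(\cP|_\Sigma)^k$ of rank $k$ at some point. As $\Sigma$ is connected and $a$ is analytic, $a$ is a submersion almost everywhere. Hence the preimage of its set of regular values has full measure. Let $U_i$ be a component of the preimage of a ball of regular values. By the maximality of $k$, every element of $\cF'$ is constant on each fibre $U_i(b)$. Since the classes are connected, each $U_i(b)$ is exactly one class. Thus $U_i$ is a chart, and the charts of $\cF'$ cover a set of full measure.

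Lemma~\ref{l.glue} now gives $f_1,\dots,f_{n-1}\in\cF$ which are in involution, constant on the $\cF'$-classes, and independent almost everywhere. The functions $f_i$ of item 2 have the same properties. In both cases an $\cF$-class lies in an $\cF'$-class, which is a connected subset of a level set of $f$. So Theorem~\ref{quant} applies with $\cR$ equal to the set of all regular values. This proves item 2. For item 1 apply the proof of Theorem~\ref{main} to $f$. The set $\cR'$ has full measure in $\R^{n-1}$, so $f^{-1}(\cR')$ has full measure in $\Sigma$.
\end{proof}

\begin{Example}
Let $Q$ be positive definite and $L=\{e\}\times K$. Then $\Delta$ is the Laplace--Beltrami operator of a normal metric on $G/K$. So this operator is quantum completely integrable for every closed subgroup $K$, connected or not. The same holds for $\Gamma\backslash G/K$, where $\Gamma\subset G$ is a finite group acting freely on $G/K$. This covers all spherical space forms. For general $L$ we obtain the Laplacian of the submersion metric on a biquotient, weighted by the volume of the $L$-orbits.
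\end{Example}

\begin{Example}
Let $G=G_1G_2$ be a factorization into closed subgroups and $K=G_1\cap G_2$. Then $G/K=G/G_1\times G/G_2$. The invariant Nijenhuis tensor $N$ of \cite{lp} acts as $\lambda_2$ on the first factor and as $\lambda_1$ on the second. Let $\nu_1$, $\nu_2$ be the momentum maps of the actions of $G$ on the two factors, and $\mu=\nu_1+\nu_2$. The kinetic energy of the normal metric is $|\mu|^2$. The kinetic energy $q_N$ from the proof of \cite[Theorem~5.4]{lp} is
\[
q_N=2\langle\mu,\lambda_2\nu_1+\lambda_1\nu_2\rangle
=(\lambda_1+\lambda_2)|\mu|^2+(\lambda_2-\lambda_1)\big(|\nu_1|^2-|\nu_2|^2\big).
\]
Let $L=G\times G_1\times G_2$ act on $G^3$ by
\[
(u,k_1,k_2)\cdot(g_0,g_1,g_2)=\big(g_0u^{-1},ug_1k_1^{-1},ug_2k_2^{-1}\big).
\]
This action is free, and the map $(g_0,g_1,g_2)\mapsto(g_0g_1G_1,g_0g_2G_2)$ identifies the quotient with $G/K$. The left momenta of the three factors of $G^3$ become $\mu$, $\operatorname{Ad}_{g_0}^{-1}\nu_1$ and $\operatorname{Ad}_{g_0}^{-1}\nu_2$. So $|\mu|^2$ and $q_N$ come from invariant quadratic forms on $(\g^*)^3$. The metrics and the density are $G$-invariant, so $\Delta$ is the Laplace--Beltrami operator.

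By Theorem~\ref{appl}(1) this operator is quantum completely integrable whenever $q_N$ is positive definite. Neither the Kronecker condition nor local freeness is needed. Moreover, the integrals constructed in \cite{lp} are polynomials in $\mu$ and $G$-invariant polynomials in $(\nu_1,\nu_2)$, so they belong to $\cP$. For the two series of \cite[Theorem~6.2]{lp}, Theorem~\ref{appl}(2) therefore quantizes the Liouville foliations found there, provided the commuting polynomials in $\mu$ are taken homogeneous.
\end{Example}

\section{Concluding remarks}\label{s.concl}

Theorem~\ref{main} does not say that classical integrability implies quantum integrability. Its hypothesis is that enough classical integrals can be quantized, one at a time, so as to commute with $H$. The theorem shows that this is the only obstruction.

The function $\chi$ of Theorem~\ref{quant} vanishes to infinite order at the critical values of $f$. This is how the proof avoids the singular fibres, where the obstructions of \cite{gvs} would have to be examined. For the same reason our symbols are not analytic, and the degrees of the polynomials in Theorem~\ref{main}(1) may grow with $\lambda$. The method does not decide whether every compact normal homogeneous space carries a complete commuting family of \emph{differential} operators. A positive answer would give commuting integrals polynomial in momenta.

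On a biquotient whose orbits have nonconstant volume, the Laplace--Beltrami operator differs from $\Delta$ by a first order term. Theorem~\ref{appl} does not cover it.

\appendix

\section{Operators commuting modulo smoothing operators}\label{app}

\begin{Lemma}\label{l.exact}
Let $T_1,\dots,T_d\in\cA^0$ be self-adjoint operators with smoothing commutators. Then there are pairwise commuting self-adjoint operators $T_1',\dots,T_d'\in\cA^0$ such that all $T_i'-T_i$ are smoothing.
\end{Lemma}

\begin{proof}
We argue by induction on $j$. Suppose that $T_1,\dots,T_{j-1}$ already commute with all the $T_i$. Put
\[
\delta_\lambda=e^{-\lambda}+\max_i\big\|[T_j,T_i]|_{E_\lambda}\big\|_{\rm HS}.
\]
By (P2), $\delta_\lambda=O(\lambda^{-N})$ for all $N$. Divide the spectrum of $T_j|_{E_\lambda}$ into clusters by cutting it at every gap longer than $\sqrt{\delta_\lambda}$. Let $\pi_\kappa\in\mathfrak{A}_\lambda$ be the spectral projections of the clusters, and choose a point $t_\kappa$ in each cluster. On $E_\lambda$ make the replacements
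\[
T_j\mapsto\sum_\kappa t_\kappa\pi_\kappa,\qquad
T_i\mapsto\sum_\kappa\pi_\kappa T_i\pi_\kappa\quad(i>j).
\]
The first one changes $T_j|_{E_\lambda}$ by at most $\sqrt{\delta_\lambda}\dim E_\lambda$ in norm. To estimate the second, take an orthonormal eigenbasis of $T_j|_{E_\lambda}$ with eigenvalues $s_a$. The entries of $[T_j,T_i]$ in this basis are $(s_a-s_b)(T_i)_{ab}$. So the part of $T_i$ connecting different clusters has Hilbert--Schmidt norm at most $\delta_\lambda/\sqrt{\delta_\lambda}=\sqrt{\delta_\lambda}$.

By (P2) all the changes are smoothing. The new operators are self-adjoint, belong to $\cA^0$, and still have smoothing commutators. The new $T_j$ commutes with all of them. So do $T_1,\dots,T_{j-1}$, because they commute with the $\pi_\kappa$. This completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bj1}
Bolsinov A.V., Jovanovi\'c B., Integrable geodesic flows on homogeneous spaces, \emph{Sb. Math.} \textbf{192} (2001), 951--968.

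\bibitem{bj2}
Bolsinov A.V., Jovanovi\'c B., Non-commutative integrability, moment map and geodesic flows, \emph{Ann. Global Anal. Geom.} \textbf{23} (2003), 305--322, arXiv:math-ph/0109031. Theorem numbers refer to the arXiv version.

\bibitem{bj3}
Bolsinov A.V., Jovanovi\'c B., Integrable geodesic flows on Riemannian manifolds: construction and obstructions, arXiv:math-ph/0307015.

\bibitem{cdv}
Colin de Verdi\`ere Y., Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent. II. Le cas int\'egrable, \emph{Math. Z.} \textbf{171} (1980), 51--73.

\bibitem{gvs}
Garay M.D., van Straten D., Classical and quantum integrability, \emph{Mosc. Math. J.} \textbf{10} (2010), 519--545.

\bibitem{hor}
H\"ormander L., The analysis of linear partial differential operators. IV, Springer, Berlin, 1985.

\bibitem{jov}
Jovanovi\'c B., On the integrability of geodesic flows of submersion metrics, \emph{Lett. Math. Phys.} \textbf{61} (2002), 29--39, arXiv:math-ph/0204048.

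\bibitem{lp}
Lompert K., Panasyuk A., Invariant Nijenhuis tensors and integrable geodesic flows, \emph{SIGMA} \textbf{15} (2019), 056, arXiv:1812.04511.

\bibitem{mf}
Mishchenko A.S., Fomenko A.T., Generalized Liouville method of integration of Hamiltonian systems, \emph{Funct. Anal. Appl.} \textbf{12} (1978), 113--121.

\bibitem{ps}
Pearcy C., Shields A., Almost commuting matrices, \emph{J. Funct. Anal.} \textbf{33} (1979), 332--338.

\bibitem{ryb}
Rybnikov L.G., The argument shift method and the Gaudin model, \emph{Funct. Anal. Appl.} \textbf{40} (2006), 188--199.

\bibitem{see}
Seeley R.T., Complex powers of an elliptic operator, in Singular Integrals, \emph{Proc. Sympos. Pure Math.}, Vol.~10, Amer. Math. Soc., Providence, RI, 1967, 288--307.

\bibitem{str}
Strichartz R.S., A functional calculus for elliptic pseudo-differential operators, \emph{Amer. J. Math.} \textbf{94} (1972), 711--722.

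\bibitem{tay}
Taylor M.E., Pseudodifferential operators, Princeton University Press, Princeton, NJ, 1981.

\bibitem{thimm}
Thimm A., Integrable geodesic flows on homogeneous spaces, \emph{Ergodic Theory Dynam. Systems} \textbf{1} (1981), 495--517.

\bibitem{tz}
Toth J.A., Zelditch S., $L^p$ norms of eigenfunctions in the completely integrable case, \emph{Ann. Henri Poincar\'e} \textbf{4} (2003), 343--368, arXiv:math/0208045.

\bibitem{wei}
Weinstein A., Asymptotics of eigenvalue clusters for the Laplacian plus a potential, \emph{Duke Math. J.} \textbf{44} (1977), 883--892.

\bibitem{zel}
Zelditch S., Local and global analysis of eigenfunctions, arXiv:0903.3420.

\end{thebibliography}

\end{document}
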